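\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\E{\mathrm{E}}
\def\P{\mathrm{Pr}}
\def\dist{\mathrm{dist}}
\def\eps{\varepsilon}

\begin{document}
\title{Absence of gaps in the local field distribution\\ of symmetric
$Q$-Ising neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the local field at long times in fully connected and symmetrically
diluted $Q$-Ising networks with zero-temperature parallel dynamics. A Maxwell
construction predicts a stationary distribution with gaps. From the exact
single-neuron equations we prove, for every finite $Q$, that this distribution
is never approached: unless the activity dies out, the densities are H\"older
continuous uniformly in time. If the network keeps some memory of its past, as
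it does in retrieval, every limit of the density averaged over two successive
steps is positive almost everywhere. There is then no gap of any width at any
position. We also prove that the diluted network never settles in a non-zero
fixed point.
\end{abstract}

\noindent{\bf Key words:} Symmetric networks; $Q$-Ising neurons; local field;
retarded self-interaction; Gaussian shifts

\section{Introduction}

The parallel dynamics of attractor networks near saturation is well understood
over a finite number of time steps. With symmetric couplings the local field
contains a signal, a correlated Gaussian noise and a retarded self-interaction.
Generating functional analysis gives these terms exactly, for binary neurons
\cite{GDM,Co,BBV} and for $Q$-Ising neurons \cite{BBV2}. Finite-time
descriptions of this type have been proved for majority dynamics on trees of
large degree \cite{KM} and for Lipschitz update rules \cite{WZF}. Much less is
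known at long times, because the number of order parameters grows at each step.

Boll\'e and Shim \cite{BS} proposed a stationary local field distribution for
the fully connected and the symmetrically diluted $Q$-Ising network. They
removed the time dependence from a signal-to-noise recursion and solved the
resulting equation by a Maxwell construction. Their density consists of
Gaussian pieces separated by up to $Q-1$ gaps, and it reproduces the
replica-symmetric order parameters. The recursion was later recognized as a
short-memory approximation, although a very accurate one in retrieval
\cite{BBV}. This leaves open whether the exact dynamics produces gaps.

For the Sherrington--Kirkpatrick model, stability arguments and simulations
point to a density that vanishes only at zero field \cite{PP,Ho,MW}. Gapped
local minima do exist in that model \cite{MSS}, so the question concerns the
dynamics. The closest rigorous result known to us is that of Huang and Sellke
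\cite{HS}. They show that Lipschitz and low-degree algorithms cannot find a
state in which almost all spins are stable by a fixed margin. Their result
concerns binary spins without a signal, and fields near the single threshold.
It gives no regularity of the distribution and no lower bound on a prescribed
set of field values.

Here we obtain both, for the two Hebbian architectures and every finite $Q$.
The densities are equicontinuous in time, so the distribution of \cite{BS} is
not a limit of the dynamics, either in the retrieval or in the spin-glass regime
(Theorem~\ref{th:cont}). If the network does not forget its past completely,
every set of field values of positive length keeps a positive weight at one of
any two successive times, uniformly in time (Theorem~\ref{th:pos}). What remains
of the gaps is a depletion at the thresholds (Proposition~\ref{pr:dep}).
Finally we identify the step of the stationary ansatz that fails
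(Theorem~\ref{th:fix}).

As in \cite{BS}, the thermodynamic limit is taken before the long-time limit. We
take the single-neuron equations (\ref{eq:h})--(\ref{eq:order}) from the
literature. All our statements are about these equations and are proved from
them without approximation.

\section{The model}

There are $N$ neurons with states in
${\cal S}=\{-1=s_1<\dots<s_Q=1\}$, where ${\cal S}=-{\cal S}$. We put
$\Delta=\min_k(s_{k+1}-s_k)$. The entries $\xi_i^\mu\in{\cal S}$ of the $p$
patterns are independent and identically distributed, symmetric, and have
variance $A>0$. The couplings are $J_{ii}=0$ and
\begin{equation}
 J_{ij}=\frac{c_{ij}}{n_cA}\sum_{\mu=1}^p\xi_i^\mu\xi_j^\mu\quad(i\ne j),
 \qquad p=\alpha n_c,\quad \alpha>0 .
\end{equation}
In the fully connected (FC) network $c_{ij}=1$ and $n_c=N$. In the symmetric
extremely diluted (SED) network the $c_{ij}=c_{ji}\in\{0,1\}$ are independent
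with mean $n_c/N$, and $n_c\to\infty$ after $N\to\infty$. All neurons are updated
together:
\begin{equation}
 \sigma_i(t+1)=g(h_i(t)),\qquad h_i(t)=\sum_jJ_{ij}\sigma_j(t).
\end{equation}
Here $g(h)$ is the state $\sigma\in{\cal S}$ that maximizes $\sigma h-b\sigma^2$,
with $b>0$. It is a nondecreasing step function, with jumps on the set $\Theta$
of thresholds $\theta_k=b(s_k+s_{k+1})$.

The pairs $(\xi^1_i,\sigma_i(0))$ are independent copies of a pair
$\zeta=(\xi,\sigma_0)$, and are independent of the remaining disorder. We assume
that $\zeta$ and $-\zeta$ have the same law, that $\E\sigma_0^2>0$, and that
$\P(\sigma_0\ge s_k\mid\xi)$ is nondecreasing in $\xi$ for each $k$. This covers
a random start, and a start from the pattern with a fraction of its entries
redrawn at random. For $Q=2$ it covers every initial overlap $m_0\ge0$.

\section{Local field dynamics}

In the thermodynamic limit a typical neuron follows the process
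\cite{Co,BBV,BBV2}
\begin{gather}
 h_t=\xi m_t+\phi_t+\alpha y_t,\qquad \sigma_{t+1}=g(h_t),\label{eq:h}\\
 y_t=\sum_{s<t}G_{ts}r_s,\qquad r_t=\sigma_t+Fy_t ,\label{eq:y}
\end{gather}
with $F=1$ for FC and $F=0$ for SED. The noise $\phi$ is a centred Gaussian
process independent of $\zeta$, with covariance $D$, and
\begin{equation}
 m_t=\frac{\E[\xi\sigma_t]}{A},\qquad D_{ts}=\alpha\E[r_tr_s],\qquad
 G_{ts}=\frac{\partial}{\partial\psi_s}
 \E\,\sigma_t(\zeta,\phi+\psi)\Big|_{\psi=0}.\label{eq:order}
\end{equation}
Whenever the noise is shifted, $m$ and $G$ are kept fixed. In matrix notation
$r=R\sigma$ and $y=K\sigma$, where $R=(1-FG)^{-1}$ and $K=GR$. We write
$a_t=\E\sigma_t^2$ for the activity and $\|X\|^2=\E X^2$. The letters $c,C$
denote positive constants that may change from line to line but do not depend
on time.

These equations are solved one step at a time. Suppose that $D$ is nonsingular
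up to time $t$. Then $h_t$ is a nondegenerate Gaussian variable given
$(\zeta,\phi_0,\dots,\phi_{t-1})$. So $\sigma_{t+1}$ is not a function of these
variables, whereas $\sigma_0,\dots,\sigma_t$ are. By induction the $\sigma_t$ are
linearly independent, so are the $r_t$, and the derivatives in
(\ref{eq:order}) exist. Gaussian integration by parts gives
\begin{equation}
 \E[\sigma_tU]=\sum_{s<t}G_{ts}\E[\phi_sU]\label{eq:ibp}
\end{equation}
whenever $(U,\phi)$ is centred Gaussian and independent of $\zeta$.

We fix a value of $\xi$ of positive probability. We denote by $f_t$ the density
of $h_t$ given that value. At each finite $t$ it is continuous and strictly
positive.

A random vector is called associated if any two bounded nondecreasing functions
of it have nonnegative covariance. Gaussian vectors with nonnegative covariances
are associated \cite{Pi}. So are unions of independent associated vectors, and
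nondecreasing functions of independent variables \cite{EPW}. In particular
$\zeta$ is associated, since $\sigma_0$ can be written as a nondecreasing
function of $\xi$ and an independent uniform variable.

\begin{lemma}\label{le:basic}
{\rm (a)} The variables $\sigma_t,y_t,r_t$ are centred nondecreasing functions of
$(\zeta,\phi)$. The numbers $m_t$, $\E[\sigma_t\sigma_s]$, $D_{ts}$, $G_{ts}$,
$K_{ts}$ and $R_{ts}$ are nonnegative.

{\rm (b)} On the closed linear span $V$ of the $\sigma_t$, the rule
$T\sigma_t=y_t$ defines an operator of norm at most $\alpha^{-1/2}$. Moreover
$\alpha a_t\le D_{tt}\le C$ and
\[
 \|h_t\|\le C\|\sigma_t\|,\qquad \|h_t-h_s\|\le C\|\sigma_t-\sigma_s\|,\qquad
 \E[\sigma_sh_t]=\E[\sigma_th_s].
\]

{\rm (c)} $f_t\le(2\pi\alpha a_t)^{-1/2}$.
\end{lemma}

\begin{proof}
(a) The variables are centred by the symmetry
$(\zeta,\phi)\to(-\zeta,-\phi)$. Assume the rest for times before $t$. Then
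$\sigma_t$ is nondecreasing by (\ref{eq:h}), so $G_{ts}\ge0$. Hence
$K_{ts},R_{ts}\ge0$, and $y_t,r_t$ are nondecreasing. The vector
$(\zeta,\phi_0,\dots,\phi_{t-1})$ is associated, which gives the remaining
inequalities.

(b) Put $U_t=\sum_sG_{ts}\phi_s$. For a finite sum $X=\sum x_t\sigma_t$ let
$U=\sum x_tU_t$. By (\ref{eq:order}) and (\ref{eq:ibp}),
\begin{equation}
 \alpha\|TX\|^2=\|U\|^2=\E[XU],\label{eq:T}
\end{equation}
so $\sqrt\alpha\|TX\|\le\|X\|$. The upper bounds follow from
$r_t=(1+FT)\sigma_t$. The lower bound on $D_{tt}$ follows from (a) and
$R_{tt}=1$. Finally, (\ref{eq:ibp}) gives the symmetric expression
\[
 \E[\sigma_sh_t]=Am_sm_t+\alpha\E[y_s\sigma_t+Fy_sy_t+\sigma_sy_t].
\]

(c) Write $\phi_s=\phi^\circ_s+\lambda D_{st}/D_{tt}$, where $\lambda=\phi_t$ is
independent of $\phi^\circ$. For fixed $(\zeta,\phi^\circ)$, part (a) shows that
\begin{equation}
 h_t=\lambda+j(\lambda),\qquad j\ \text{a nondecreasing step function}.
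 \label{eq:step}
\end{equation}
This map is injective and is a translation on each step. The density of $h_t$ is
therefore at most the maximum of the density of $\lambda$.
\end{proof}

The usual Lyapunov function for parallel updating \cite{GFP} now shows that the
motion becomes almost periodic with period two.

\begin{lemma}\label{le:two}
If $\inf_ta_t>0$, then
$\|\sigma_{t+1}-\sigma_{s+1}\|\le C\|\sigma_t-\sigma_s\|^{1/3}$ and
$\|\sigma_{t+2}-\sigma_t\|\to0$.
\end{lemma}

\begin{proof}
Lemma~\ref{le:basic} gives
$\P(\sigma_{t+1}\ne\sigma_{s+1})\le C\eps+C\|\sigma_t-\sigma_s\|^2/\eps^2$ for all
$\eps>0$. Optimizing in $\eps$ proves the first claim. The sequence
${\cal E}_t=b(a_t+a_{t+1})-\E[\sigma_{t+1}h_t]$ is bounded. By the symmetry in
Lemma~\ref{le:basic}(b),
\begin{align*}
 {\cal E}_{t-1}-{\cal E}_t
 &=\E\big[(\sigma_{t+1}h_t-b\sigma_{t+1}^2)-(\sigma_{t-1}h_t-b\sigma_{t-1}^2)\big]\\
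 &\ge\Delta\,\E\big[\dist(h_t,\Theta);\,\sigma_{t+1}\ne\sigma_{t-1}\big].
\end{align*}
Thus ${\cal E}_t$ decreases and the last expectation tends to zero. That
expectation is at least $\eps\,[\P(\sigma_{t+1}\ne\sigma_{t-1})-C\eps]$ for every
$\eps$, which proves the second claim.
\end{proof}

Next we split the noise into a coarse and a fine part. This is a single-neuron
counterpart of the correlated copies of the disorder used in \cite{HS}. Its
purpose is to show that the self-interaction fluctuates much less than the fine
noise.

\begin{lemma}\label{le:split}
For each $\rho\in[0,1]$ one can write $\phi=\bar\phi+\tilde\phi$, with
$\zeta,\bar\phi,\tilde\phi$ independent and $\bar\phi,\tilde\phi$ centred
Gaussian, so that the following holds. Put $\bar X=\E[X\mid\zeta,\bar\phi]$,
$\tilde X=X-\bar X$, $v_t=\|\tilde\sigma_t\|^2$ and $w_t=\|\tilde\phi_t\|$.

{\rm (a)} $\E[\tilde\sigma_s\tilde\sigma_t]\ge0$ and $\alpha v_t\le w_t^2$.

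{\rm (b)} The numbers $v_t,w_t$ are continuous in $\rho$ and vanish at $\rho=1$.
At $\rho=0$ one has $\bar\phi=0$.

{\rm (c)} For $0<\kappa<1$ one has $\|\tilde y_t\|\le C_\kappa v_t^\kappa$, with
$C_\kappa$ independent of $t$ and $\rho$.
\end{lemma}

\begin{proof}
We give $\bar\phi$ and $\tilde\phi$ the covariances
\begin{equation}
 \bar D_{ts}=\rho\alpha\E[\bar r_t\bar r_s],\qquad
 \tilde D_{ts}=\alpha\E[\tilde r_t\tilde r_s]+(1-\rho)\alpha\E[\bar r_t\bar r_s].
 \label{eq:split}
\end{equation}
This is a recursive definition, because $r_t$ involves only the noise before time
$t$. Both matrices are positive semidefinite, and their sum is $D$.

(a) Suppose that both matrices have nonnegative entries before time $t$, and let
$s\le t$. Association of $(\zeta,\bar\phi)$ gives $\E[\bar r_t\bar r_s]\ge0$.
Association of $\tilde\phi$, at fixed $(\zeta,\bar\phi)$, gives
$\E[\tilde r_t\tilde r_s]\ge0$ and $\E[\tilde\sigma_t\tilde\sigma_s]\ge0$. This
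closes the induction. It follows that
$w_t^2\ge\alpha\|\tilde r_t\|^2\ge\alpha v_t$.

(b) Let $\phi'$ be obtained from $\phi$ by redrawing $\tilde\phi$. Then
$\E[\bar r_t\bar r_s]=\E[r_t(\zeta,\phi)r_s(\zeta,\phi')]$, and similarly for
$\sigma$. The integrand is bounded. Its discontinuities lie on finitely many
hyperplanes in $\phi$ or in $\phi'$, which are null sets because $D$ is
nonsingular. The expectation is thus continuous in the earlier entries of the
cross-covariance $\bar D$. Continuity in $\rho$ follows by induction. At $\rho=1$
induction from $\tilde r_0=0$ gives $\tilde D=0$. At $\rho=0$ we have $\bar D=0$.

(c) Put $U=\sum_sG_{ts}\tilde\phi_s$. Equations (\ref{eq:split}) and
(\ref{eq:ibp}) give
\[
 \alpha\|\tilde y_t\|^2\le\|U\|^2=\E[\sigma_tU]=\E[\tilde\sigma_tU].
\]
Since $U$ is Gaussian and $|\tilde\sigma_t|\le2$, H\"older's inequality bounds the
last term by $C_\kappa\|U\|(\E|\tilde\sigma_t|)^\kappa$. Let
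$\sigma_t'=\sigma_t(\zeta,\phi')$. Because the states are discrete,
\[
 \E|\tilde\sigma_t|\le\E|\sigma_t-\sigma_t'|
 \le\|\sigma_t-\sigma_t'\|^2/\Delta=2v_t/\Delta .\qedhere
\]
\end{proof}

We say that the network \emph{keeps a memory} if, for some $t_0$,
\begin{equation}
 \liminf_{t\to\infty}\Big(m_t+\sum_{s\le t_0}\E[\sigma_t\sigma_s]\Big)>0 .
 \label{eq:mem}
\end{equation}
This holds in retrieval, where $\liminf m_t>0$. It also holds, even with zero
overlap, if $\sigma_{2t}$ and $\sigma_{2t+1}$ have non-zero limits in mean
square. It therefore covers the stationary retrieval and spin-glass states
assumed in \cite{BS}. Numerical work on remanence \cite{EO} suggests that it is
the usual situation. We verify it directly in two cases.

\begin{proposition}\label{pr:ret}
In both architectures $\inf_tm_t>0$ holds

{\rm (a)} for $Q=2$, $\alpha\le0.129$ and $m_0\ge0.98$;

{\rm (b)} for any $Q$ and $b=1/2$, if $\alpha$ and $\P(\sigma_0\ne\xi)$ are small
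enough.
\end{proposition}

\begin{proof}
By (\ref{eq:T}), $\sqrt\alpha\|y_t\|=\E[(\sigma_t-\xi)Z]$ for a standard Gaussian
$Z$ independent of $\xi$. Also $\|\phi_t\|\le\sqrt\alpha(1+\|y_t\|)$.

(a) Let $x=2.3$, $m_*={\rm erf}(x/\sqrt2)\in(0.9785,0.98)$ and
$\omega=\sqrt{2/\pi}\,e^{-x^2/2}<0.0567$. Suppose that $m_s\ge m_*$ for $s\le t$.
Then $\P(\sigma_t\ne\xi\mid\xi)\le\P(Z>x)$, so
$\sqrt\alpha\|y_t\|\le2\E[Z;Z>x]=\omega$. Since $K_{ts}\ge0$,
\[
 \alpha|y_t|\le\alpha\sum_sK_{ts}\le\alpha\E[\xi y_t]/m_*\le\sqrt\alpha\,\omega/m_* .
\]
An error at time $t+1$ therefore requires
\[
 -\xi\phi_t\ge m_*-\sqrt\alpha\,\omega/m_*>0.957>x(\sqrt\alpha+\omega)\ge x\|\phi_t\| .
\]
Hence $m_{t+1}\ge m_*$.

(b) Now $g$ rounds to the nearest state. Put $d_t=\P(\sigma_t\ne\xi)$. Then
$|m_t-1|\le Cd_t$, $\sqrt\alpha\|y_t\|\le Cd_t^{3/4}$ and
$\alpha\|y_t\|\le\sqrt\alpha$, with $C$ independent of $\alpha$. Chebyshev's
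inequality gives $d_{t+1}\le4\|h_t-\xi\|^2/\Delta^2\le C(\alpha+d_t^{3/2})$. So
$d_t$ stays small.
\end{proof}

For the rest of this section we assume (\ref{eq:mem}). By
Lemma~\ref{le:basic}(a), a suitable multiple $u_*$ of
$\xi+\sum_{s\le t_1}\sigma_s$, with $t_1$ large, satisfies $\E[u_*\sigma_t]\ge1$
for all $t$. Consequently
\begin{equation}
 a_t\ge c,\qquad \sum_sK_{ts}\le\E[u_*y_t]\le C,\qquad
 1\le\sum_sR_{ts}\le\E[u_*r_t]\le C .\label{eq:rows}
\end{equation}
So there is a constant $H$ such that, for all $t$ and all values of
$(\zeta,\phi)$,
\begin{equation}
 |h_t-\phi_t|\le H,\qquad\text{and}\qquad
 \sigma_{t+1}=\pm1\ \text{ whenever }\ \pm\phi_t>H .\label{eq:H}
\end{equation}
In particular $\P(\sigma_t=\pm1\mid\zeta)\ge c$ for $t\ge1$.

We first show that past states close to the newly updated state carry almost none
of the self-interaction.

\begin{lemma}\label{le:near}
For every $\eps>0$ there is $\eta>0$ such that, for each sufficiently large $t$,
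at least one $\tau\in\{t,t+1\}$ satisfies
\begin{equation}
 \sum_{s:\ \|\sigma_s-\sigma_{\tau+1}\|\le\eta}K_{\tau s}\le\eps .\label{eq:near}
\end{equation}
If $\|\sigma_{t+1}-\sigma_t\|\to0$, one can take $\tau=t$.
\end{lemma}

\begin{proof}
At $\rho=0$ we have $v_t\ge c$. For small $\eta$ we can therefore choose $\rho$
with $\max(v_t,v_{t+1})=(3\eta)^2$. Take $\tau=t$ if $v_{t+1}$ attains the
maximum, and $\tau=t+1$ otherwise. We always have
$|\sqrt{v_s}-\sqrt{v_t}|\le\|\sigma_s-\sigma_t\|$. For large $t$,
Lemma~\ref{le:two} then gives
\[
 \sqrt{v_\tau}\le3\eta,\qquad \sqrt{v_{\tau+1}}\ge2\eta .
\]
If $\|\sigma_{t+1}-\sigma_t\|\to0$, these inequalities also hold for $\tau=t$.

For $s$ in the sum (\ref{eq:near}),
$\E[\tilde\sigma_s\tilde\sigma_{\tau+1}]\ge v_{\tau+1}-\eta\sqrt{v_{\tau+1}}
\ge\eta\sqrt{v_{\tau+1}}$. For all other $s$ this covariance is nonnegative. By
Lemma~\ref{le:split}(c) with $\kappa=3/4$, the sum is at most
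\[
 \frac{\E[\tilde y_\tau\tilde\sigma_{\tau+1}]}{\eta\sqrt{v_{\tau+1}}}
 \le\frac{\|\tilde y_\tau\|}{\eta}\le C\eta^{1/2}.\qedhere
\]
\end{proof}

The other past states will be frozen by a shift of the noise. For a square
integrable variable $u$ put $\psi^u_s=\E[ur_s]$. Project $u$ on $V$ and apply the
linear map $r_s\mapsto\phi_s/\alpha$. This gives a Gaussian variable $U$ with
$\E[U\phi_s]=\psi^u_s$ and $\|U\|^2\le\|u\|^2/\alpha$. By the Cameron--Martin
formula, the law $\P^u$ of $(\zeta,\phi+\psi^u)$ has density
$\exp(U-\|U\|^2/2)$ with respect to the law of $(\zeta,\phi)$. The
Cauchy--Schwarz inequality gives, for every event ${\cal A}$,
\begin{equation}
 \P({\cal A}\mid\xi)\ge e^{-\|u\|^2/\alpha}\,\P^u({\cal A}\mid\xi)^2 .
 \label{eq:CM}
\end{equation}
These shifts are built from the $r_s$. To use them in the FC network we need to
recover the $\sigma_s$ from the $r_s$, uniformly in time.

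\begin{lemma}\label{le:inv}
For every $\eps>0$ there is a bounded operator $S$ on $V$ with
$\sup_t\|\sigma_t-Sr_t\|\le\eps$.
\end{lemma}

\begin{proof}
For $F=0$ take the identity. Let $F=1$ and $W=1+T$, so that $W\sigma_t=r_t$. For
every polynomial $P$ we have $P(W)\sigma_t=\sum_sP(R)_{ts}\sigma_s$.

By (\ref{eq:rows}) the row sums $\ell_t$ of $R$ lie in an interval $[1,\Lambda]$.
Since $GR=R-1$, we have $(G\ell)_t=\ell_t-1\le\beta\ell_t$ with
$\beta=1-1/\Lambda$. The row sums of $G^k$ are therefore at most
$\Lambda\beta^k$.

Fix $\beta'\in(\beta,1)$ and put $\mu=(1-\beta')^2/2$. For complex $z$ with
$|z|\le\beta'$ the real part of $1/(1-z)$ is at least $1/2$. Hence
\[
 \Big|1-\frac{\mu}{1-z}\Big|^2\le1-\mu+\frac{\mu^2}{(1-\beta')^2}=1-\frac\mu2 .
\]
Cauchy's estimate gives $(1-\mu R)^n=\sum_kx_{nk}G^k$ with
$|x_{nk}|\le(1-\mu/2)^{n/2}(\beta')^{-k}$. The absolute row sums of this matrix
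thus tend to zero uniformly as $n\to\infty$. So
$\sup_t\|(1-\mu W)^n\sigma_t\|\to0$. Take $S=\mu\sum_{i<n}(1-\mu W)^i$, for which
$1-SW=(1-\mu W)^n$.
\end{proof}

\begin{lemma}\label{le:pin}
For every $\eta>0$ there is $C_\eta$ with the following property. For each
$t\ge2$ there is $u$ with $\|u\|\le C_\eta$ such that
\[
 \psi^u_t=0,\qquad\text{and}\qquad\psi^u_s\ge1\ \text{ whenever }\
 \|\sigma_{s+1}-\sigma_{t+1}\|>\eta .
\]
\end{lemma}

\begin{proof}
Call $s$ distant if $\|\sigma_{s+1}-\sigma_{t+1}\|>\eta$. We first show that
$\P(\sigma_t=1,\sigma_s=-1)$ is bounded below over all $t\ge2$ and all distant
$s\ge1$.

Suppose that it tends to zero along a sequence of such pairs. By (\ref{eq:H}) it
is at least $\P(\phi_{t-1}>H,\ \phi_{s-1}<-H)$. The variances lie in $[c,C]$, so
the correlation coefficient of $\phi_{t-1}$ and $\phi_{s-1}$ tends to one. Thus
$\|r_{s-1}-xr_{t-1}\|\to0$, where $x=\|r_{s-1}\|/\|r_{t-1}\|\in[c,C]$.
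Lemma~\ref{le:inv}, for arbitrarily small $\eps$, gives
$\|\sigma_{s-1}-x\sigma_{t-1}\|\to0$. This excludes $s=1$, because
$\sigma_{t-1}$ has variance at least $c$ given $\zeta$. Both $\sigma_{s-1}$ and
$\sigma_{t-1}$ are then bounded by one and equal to one with probability at
least $c$, which forces $x\to1$. Two applications of Lemma~\ref{le:two} give
$\|\sigma_{s+1}-\sigma_{t+1}\|\to0$, a contradiction.

Let $e_0>0$ be the largest value of $\sigma_0$, let $e_s=1$ for $s\ge1$, and put
\[
 d_s=e_s-\E[\sigma_s\mid\sigma_t=1].
\]
Then $d_t=0$ and $d_s\ge2e_s\P(\sigma_t=1,\sigma_s=-e_s)$. Hence there is
$d>0$, independent of $t$, such that $d_s\ge d$ for all distant $s$. For $s=0$
this uses $\P(\sigma_t=1\mid\zeta)\ge c$.

It remains to approximate the sequence $(d_s)$ by a shift. Fix $\eps>0$. Let
$u_1$ be the density of the law obtained by conditioning on $\sigma_0=e_0$ and
shifting the noise by $n\psi^{u_*}$. Since $\psi^{u_*}_s\ge1$, equation
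(\ref{eq:H}) gives $\sup_s|\E[u_1\sigma_s]-e_s|\le\eps$ for some fixed large $n$.
The variable
\[
 u_2=u_1-{\bf 1}_{\{\sigma_t=1\}}/\P(\sigma_t=1)
\]
has norm bounded in $t$ and satisfies $\sup_s|\E[u_2\sigma_s]-d_s|\le\eps$.

Take $S$ from Lemma~\ref{le:inv} with accuracy $\eps/\sup_t\|u_2\|$, and apply
its adjoint to the projection of $u_2$ on $V$. The result $u_3$ has norm bounded
in $t$, and $\sup_s|\psi^{u_3}_s-d_s|\le2\eps$. Finally put
$u_4=u_3-\psi_t^{u_3}r_t/\|r_t\|^2$. Then $\psi^{u_4}_t=0$ and
$\sup_s|\psi^{u_4}_s-d_s|\le C\eps$, with $C$ independent of $\eps$. Choose $\eps$
with $C\eps\le d/2$ and take $u=2u_4/d$.
\end{proof}

\section{Gap structure}

In the stationary ansatz of \cite{BS} the term $\alpha y_t$ is replaced by a
positive multiple of the current state. The resulting density, eq.~(25) of
\cite{BS}, vanishes on intervals and jumps at their ends. Our first theorem
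excludes the jumps. It does not need (\ref{eq:mem}).

\begin{theorem}\label{th:cont}
Let $0<\gamma<1/2$ and $a_*>0$. There is $C$ such that, at every time $t$ with
$a_t\ge a_*$,
\[
 |f_t(x)-f_t(x')|\le C|x-x'|^\gamma\qquad(x,x'\in\mathbb R).
\]
Every weak limit point of the local field distributions is either the point mass
at zero or has a H\"older continuous density.
\end{theorem}

\begin{proof}
We compare $h_t$ with a conditionally Gaussian variable, following an idea of
Fournier and Printems \cite{FP}. For $0<w\le\sqrt{\alpha a_*}$ choose $\rho$ in
Lemma~\ref{le:split} with $w_t=w$. Put $h^*_t=\bar h_t+\tilde\phi_t$. Then
\begin{equation}
 \|h_t-h_t^*\|=\alpha\|\tilde y_t\|\le Cw^{2\kappa}.\label{eq:approx}
\end{equation}
We now condition on the chosen value of $\xi$, which only changes $C$. Let
$P_1,P_2$ be the distribution functions of $h_t,h_t^*$. Let $x_1,x_2$ be their
quantile functions and $\hat f_t,\hat f^*_t$ their characteristic functions. We
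have $|\hat f^*_t(q)|\le e^{-w^2q^2/2}$.

The number $(P_1(x)-P_2(x))^2$ is the integral of $2|z-P_1(x)|$ over $z$ between
$P_1(x)$ and $P_2(x)$. For such $z$ the point $x$ lies between $x_1(z)$ and
$x_2(z)$, and $|z-P_1(x)|\le\|f_t\|_\infty|x-x_1(z)|$. We integrate over $x$
first and use that the quantile coupling minimizes the mean square distance:
\[
 \int(P_1-P_2)^2dx\le\|f_t\|_\infty\int_0^1(x_1-x_2)^2dz\le Cw^{4\kappa}.
\]
The first inequality is a one-dimensional form of an estimate of Loeper
\cite{Lo}. By Plancherel's identity,
\[
 \int|\hat f_t(q)-\hat f^*_t(q)|^2q^{-2}\,dq\le Cw^{4\kappa}.
\]
For large $n$ take $w=n^{-\kappa}$. Then
\[
 \int_{n\le|q|\le2n}|\hat f_t|^2dq\le Cn^{2-4\kappa^2}+4ne^{-n^{2-2\kappa}}
 \le Cn^{2-4\kappa^2}.
\]
By the Cauchy--Schwarz inequality, the integral of $|q|^\gamma|\hat f_t|$ over the
same set is at most $Cn^{\gamma+3/2-2\kappa^2}$. Choose $\kappa<1$ so that this
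exponent is negative, and sum over dyadic $n$. We obtain
$\int|q|^\gamma|\hat f_t|\,dq\le C$, and Fourier inversion gives the H\"older
bound.

Along a subsequence with $a_t\to0$ we have $\|h_t\|\to0$. Along a subsequence
with $a_t$ bounded below the Arzel\`a--Ascoli theorem applies. This proves the
last statement.
\end{proof}

A continuous density could still vanish on an interval. Our main result excludes
this. It involves two successive times, as is natural for a dynamics that may
end in a two-cycle.

\begin{theorem}\label{th:pos}
Assume that the network keeps a memory. For all $M,\delta>0$ there is $c>0$ such
that
\begin{equation}
 \int_B(f_t+f_{t+1})\,dx\ge c\label{eq:pos}
\end{equation}
for every $t\ge0$ and every Borel set $B\subset[-M,M]$ of Lebesgue measure at
least $\delta$. Every limit point of $(f_t+f_{t+1})/2$ is a H\"older continuous
probability density that is positive almost everywhere.
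\end{theorem}

\begin{proof}
Each $f_t$ is continuous and positive, so it suffices to treat large $t$. Take
$\eta$ and $\tau\in\{t,t+1\}$ from Lemma~\ref{le:near} with
$\eps=\delta/(8\alpha)$. Take $u$ from Lemma~\ref{le:pin} at time $\tau$. We run
the process with the shifted noise
\[
 \phi_s+L\psi^u_s=\phi^\circ_s+L\psi^u_s+\lambda D_{s\tau}/D_{\tau\tau},
 \qquad\lambda=\phi_\tau .
\]
Because $\psi^u_\tau=0$, we still have $h_\tau=\lambda+j(\lambda)$ as in
(\ref{eq:step}), with $|j|\le H$.

Put $M'=M+H$. As $\lambda$ runs through $[-M',M']$, the field $h_\tau$ sweeps all
of $[-M,M]$ except for the jumps of $j$. Their total length is at most
\[
 Y=\alpha\sum_{1\le s<\tau}K_{\tau s}
 \big(\sigma_s|_{\lambda=M'}-\sigma_s|_{\lambda=-M'}\big).
\]
By (\ref{eq:near}), the times with $\|\sigma_s-\sigma_{\tau+1}\|\le\eta$
contribute at most $2\alpha\eps=\delta/4$.

For every other $s$ we have $\psi^u_{s-1}\ge1$. Also
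$0\le D_{s-1,\tau}/D_{\tau\tau}\le C$. By (\ref{eq:H}), $\sigma_s$ equals one
during the whole sweep unless $\phi^\circ_{s-1}\le H+CM'-L$. The variances of the
$\phi^\circ_s$ and the row sums of $K$ are bounded. We can therefore fix $L$,
independently of $t$, so that these times contribute at most $\delta/4$ to
$\E[Y\mid\xi]$.

For fixed $(\zeta,\phi^\circ)$, the set of $\lambda\in[-M',M']$ with
$h_\tau\in B$ has measure at least $\delta-Y$. The Gaussian density of $\lambda$ is
at least some $c'>0$ on this interval. Hence
\[
 \P^{Lu}(h_\tau\in B\mid\xi)\ge c'(\delta-\E[Y\mid\xi])\ge c'\delta/2 .
\]
Inequality (\ref{eq:CM}) now gives
$\int_Bf_\tau\,dx\ge e^{-L^2C_\eta^2/\alpha}(c'\delta/2)^2$, which proves
(\ref{eq:pos}).

The distributions are tight, and by Theorem~\ref{th:cont} weak convergence along
a subsequence is locally uniform convergence of the densities. So (\ref{eq:pos})
passes to the limit, and the zero set of the limit has measure zero.
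\end{proof}

The simulations in \cite{BS} show a strong depletion near the thresholds. This is
compatible with Theorem~\ref{th:pos}, and it also follows from
Lemma~\ref{le:split}. The exponent below is arbitrarily close to the one given by
stability arguments \cite{PP,MW}.

\begin{proposition}\label{pr:dep}
Let $\inf_ta_t>0$ and $0<\gamma<2$. There is $C$ such that, for all small $w>0$,
\[
 \limsup_{t\to\infty}\ \min_{\tau\in\{t,t+1\}}
 \P\big(\dist(h_\tau,\Theta)\le w\big)\le Cw^\gamma .
\]
\end{proposition}

\begin{proof}
Choose $\rho$ with $\max(w_t,w_{t+1})=w$, and let $\tau$ attain the maximum. For
large $t$, Lemmas~\ref{le:two} and \ref{le:split}(a) give $v_{\tau+1}\le Cw^2$.
Primes denote the process with $\tilde\phi$ redrawn. Then
$\P(\sigma_{\tau+1}\ne\sigma'_{\tau+1})\le Cw^2$. By (\ref{eq:approx}),
$\P(|h_\tau-h^*_\tau|>w)\le Cw^{4\kappa-2}$.

Fix $\theta\in\Theta$. Let ${\cal A}$ be the event that one of
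$h^*_\tau,h^{*\prime}_\tau$ exceeds $\theta+w$ and the other is below $\theta-w$.
The two bounds above give $\P({\cal A})\le Cw^{4\kappa-2}$.

Condition on $(\zeta,\bar\phi)$, and let $\pi$ be the conditional probability of
$|h^*_\tau-\theta|\le2w$. Suppose that $\bar h_\tau\ge\theta$; the other case is
symmetric. Then $h^{*\prime}_\tau>\theta+w$ with probability at least $c$.
Shifting $\tilde\phi_\tau$ by four standard deviations and using H\"older's
inequality, we find that $h^*_\tau<\theta-w$ with probability at least
$c\pi^{1/\kappa}$. By Jensen's inequality $\P({\cal A})\ge c(\E\pi)^{1/\kappa}$.
Therefore
\[
 \P(|h_\tau-\theta|\le w)\le\E\pi+Cw^{4\kappa-2}\le Cw^{\kappa(4\kappa-2)}.
\]
Take $\kappa$ close to one and sum over the thresholds.
\end{proof}

Suppose that the network keeps a memory and that the local field distribution
converges. Then its limit has a continuous density which is positive almost
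everywhere and vanishes at each of the $Q-1$ thresholds. In particular ``almost
everywhere'' cannot be replaced by ``everywhere'' in this situation.

Finally we examine the assumption that the neurons come to rest.

\begin{theorem}\label{th:fix}
Suppose that $\sigma_t\to\sigma_\infty\ne0$ in mean square. Then there are numbers
$K_{\infty s}\ge0$, not all zero, such that $\sum_s|K_{ts}-K_{\infty s}|\to0$, and
$h_t$ converges in mean square to
\begin{equation}
 h_\infty=\xi m_\infty+\phi_\infty+\alpha\sum_{s\ge0}K_{\infty s}\sigma_s .
 \label{eq:hinf}
\end{equation}
In the SED network such a limit $\sigma_\infty$ does not exist, for any
$\alpha>0$, $b$ and $Q$.
\end{theorem}

\begin{proof}
Condition (\ref{eq:mem}) holds. By Lemma~\ref{le:basic}(b), the quantities $m_t$,
$\phi_t$ and $y_t$ converge. Lemma~\ref{le:near} applies with $\tau=t$ and gives
\[
 \lim_{n\to\infty}\limsup_{t\to\infty}\sum_{s\ge n}K_{ts}=0 .
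\]
With (\ref{eq:rows}), this makes the rows of $K$ relatively compact in $\ell^1$.
Every limit point satisfies $\sum_sK_{\infty s}\sigma_s=y_\infty$.

To see that the limit point is unique, suppose that $\sum_sx_s\sigma_s=0$ almost
surely, with $x\in\ell^1$. By the Cameron--Martin formula this identity survives
every shift $\psi^u$. Fix $n\ge0$. The $r_s$ are linearly independent, so Baire's
theorem gives $u\in V$ with $\psi^u_n=0$ and $\psi^u_s\ne0$ for all $s\ne n$.
Shift the noise by $L^2\psi^u\pm L\psi^{r_n}$ and let $L\to\infty$. By
(\ref{eq:H}), $\sigma_{n+1}\to\pm1$, while $\sigma_{s+1}\to{\rm sign}\,\psi^u_s$ for
$s\ne n$. We subtract the two identities and use dominated convergence to get
$x_{n+1}=0$. Since $n$ is arbitrary, $x_0=0$ as well. This proves the convergence
of the rows, and (\ref{eq:hinf}).

If all $K_{\infty s}$ were zero, then $y_t\to0$, and (\ref{eq:ibp}) would give
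$\E[\sigma_{t+1}\phi_t]=\alpha\E[y_{t+1}r_t]\to0$. But the left side would tend to
$\E[g(\xi m_\infty+\phi_\infty)\phi_\infty]$. This is positive, because
$\phi_\infty$ is nondegenerate and $g$ is nondecreasing and not constant.

Now let $F=0$. By induction on (\ref{eq:h})--(\ref{eq:order}), $\sigma_t$ depends
on $\phi_s$ only when $t-s$ is odd. So $K_{ts}=G_{ts}=0$ when $t-s$ is even. This
forces $K_{\infty s}=0$ for every $s$, which we have just excluded.
\end{proof}

Equation (\ref{eq:hinf}) replaces the stationary equation (21) of \cite{BS}. In
that equation the whole self-interaction acts through the final state of the
neuron, and this produces the gaps. In the exact dynamics the weight of the late
times tends to zero, and the self-interaction is carried entirely by the
transient.

In summary, the gapped distribution is not a long-time limit of the parallel
dynamics in either symmetric architecture. Whenever the network keeps a memory,
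the limiting distributions averaged over two steps have no gap at all. We have
not proved that the distributions converge, and we have not determined the exact
order of the zeros at the thresholds. The attractors of a finite network, for
which the two limits are taken in the opposite order, are not covered by these
results.

\begin{thebibliography}{99}
\bibitem{GDM} E.~Gardner, B.~Derrida and P.~Mottishaw, {\it J. Physique} {\bf 48},
741 (1987).
\bibitem{Co} A.~C.~C.~Coolen, Statistical mechanics of recurrent neural networks
II. Dynamics, arXiv:cond-mat/0006011.
\bibitem{BBV} D.~Boll\'e, J.~Busquets Blanco and T.~Verbeiren, The signal-to-noise
analysis of the Little-Hopfield model revisited, arXiv:cond-mat/0307499.
\bibitem{BBV2} D.~Boll\'e, J.~Busquets Blanco and T.~Verbeiren, Multiplicative
versus additive noise in multi-state neural networks, arXiv:cond-mat/0403020;
D.~Boll\'e, R.~Erichsen Jr.\ and T.~Verbeiren, Synchronous versus sequential
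updating in the three-state Ising neural network with variable dilution,
arXiv:cond-mat/0507444.
\bibitem{KM} Y.~Kanoria and A.~Montanari, {\it Ann. Appl. Probab.} {\bf 21}, 1694
(2011).
\bibitem{WZF} T.~Wang, X.~Zhong and Z.~Fan, Universality of approximate message
passing algorithms and tensor networks, arXiv:2206.13037.
\bibitem{BS} D.~Boll\'e and G.~M.~Shim, Local field dynamics in symmetric $Q$-Ising
neural networks, arXiv:cond-mat/0106242.
\bibitem{PP} R.~G.~Palmer and C.~M.~Pond, {\it J. Phys. F} {\bf 9}, 1451 (1979).
\bibitem{Ho} H.~Horner, Time dependent local field distribution and metastable
states in the SK-spin-glass, arXiv:0707.2714.
\bibitem{MW} M.~M\"uller and M.~Wyart, Marginal stability in structural, spin and
electron glasses, arXiv:1406.7669.
\bibitem{MSS} D.~Minzer, A.~Sah and M.~Sawhney, On perfectly friendly bisections of
random graphs, {\it Ann. Probab.} {\bf 52} (2024); Y.~Dandi, D.~Gamarnik and
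L.~Zdeborov\'a, Maximally-stable local optima in random graphs and spin glasses,
preprint (2023).
\bibitem{HS} B.~Huang and M.~Sellke, Strong low degree hardness for stable local
optima in spin glasses, arXiv:2501.06427.
\bibitem{Pi} L.~D.~Pitt, {\it Ann. Probab.} {\bf 10}, 496 (1982).
\bibitem{EPW} J.~D.~Esary, F.~Proschan and D.~W.~Walkup, {\it Ann. Math. Statist.}
{\bf 38}, 1466 (1967).
\bibitem{GFP} E.~Goles-Chacc, F.~Fogelman-Souli\'e and D.~Pellegrin, {\it Discrete
Appl. Math.} {\bf 12}, 261 (1985).
\bibitem{EO} H.~Eissfeller and M.~Opper, {\it Phys. Rev. Lett.} {\bf 68}, 2094
(1992).
\bibitem{FP} N.~Fournier and J.~Printems, {\it Bernoulli} {\bf 16}, 343 (2010).
\bibitem{Lo} G.~Loeper, {\it J. Math. Pures Appl.} {\bf 86}, 68 (2006).
\end{thebibliography}

\end{document}
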